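\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\OO}{\mathsf{O}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\real}{Re}

\keywords{Orbit Dirichlet series, multiset permutations, local
functional equations, natural boundaries}
\subjclass[2020]{37C30, 05A15, 11M41, 30B50}

\begin{document}
\title{Orbit Dirichlet series, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

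\begin{abstract}
Carnevale and Voll expressed the Euler factors of the orbit Dirichlet
series of certain products of maps through the descents and the major
index of multiset permutations. Their proof rests on an identity of
MacMahon. We give a direct proof by a short induction. Sorting closed
orbits by their first coordinate of maximal period yields a recursion
which mirrors the deletion of the first letter of a word. MacMahon's
identity becomes a corollary.

We also reprove the two applications of the formula, concerning local
functional equations and analytic properties. In particular, we obtain
the natural boundary for products of two maps without the combinatorial
conjecture assumed in the original work.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $T$ be a map from a set to itself. For a periodic point $\xi$ of
$T$, write $\ell(\xi)$ for its least period, which is the length of the
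closed orbit through~$\xi$. Suppose that, for each $n\in\N$, there are
only finitely many closed orbits of length $n$, say $\OO_T(n)$. These
numbers are recorded by the \emph{orbit Dirichlet series}
$$\dd_T(s)=\sum_{n\geq1}\OO_T(n)n^{-s}.$$

For $r\in\N$, let $T_r$ be any map with as many closed orbits of each
length $n$ as $\Z^r$ has subgroups of index~$n$. By the classical
formula for the subgroup zeta function of $\Z^r$
(\cite[Proposition~1.1]{GSS}), this means that
\begin{equation}\label{eq:Tr}
\dd_{T_r}(s)=\prod_{i=0}^{r-1}\zeta(s-i).
\end{equation}
Given a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, put
$T_\lambda=T_{\lambda_1}\times\dots\times T_{\lambda_m}$. Pakapongpun
and Ward \cite{PW09,PW14} studied powers of~$T_1$. Carnevale and Voll
computed $\dd_{T_\lambda}(s)$ in general, in terms of the polynomial
$$C_\lambda(x,q)=\sum_{w\in S_\lambda}x^{\des(w)}q^{\maj(w)}.$$
Here $S_\lambda$ is the set of words in which each letter $i$ occurs
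$\lambda_i$ times; the two statistics are recalled in
Section~\ref{subsec:notation}. The purpose of this note is to give a
simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem~1.1]{CV}}]\label{thm:main}
For every partition $\lambda$ of $N$,
$$\dd_{T_\lambda}(s)
=\prod_{p\textup{ prime}}
 \frac{C_\lambda(p^{-1-s},p)}{\prod_{j=1}^N(1-p^{j-1-s})}
=\prod_{p\textup{ prime}}
 \frac{\sum_{w\in S_\lambda}p^{(-1-s)\des(w)+\maj(w)}}
      {\prod_{j=1}^N(1-p^{j-1-s})}.$$
\end{thm}

The proof in \cite{CV} has three stages. The periodic points of
$T_\lambda$ are counted by means of the $q$-binomial theorem. M\"obius
inversion then relates each Euler factor to a Hadamard product. Finally,
this product is evaluated by quoting an identity of MacMahon
\cite[\S462]{MacMahon}. The shortest proof of that identity known to us
counts weighted barred permutations in two ways, a technique of Gessel
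and Stanley \cite{GS}; see \cite[Theorem~1.3.1]{Moynihan} or, for a
recent account, \cite[Section~2.1]{Garbali}.

We replace all three stages by one recursion,
Proposition~\ref{pro:rec}. It extends to products the relation
$\dd_{T_r}(s)=\zeta(s)\,\dd_{T_{r-1}}(s-1)$, and it is proved by
counting orbits directly. The argument also explains the shape of the
formula: a letter names a coordinate of maximal period, and a descent
records that the maximal period is forced to drop. The complete proof
consists of Sections~\ref{sec:rec} and~\ref{subsec:main} and uses
nothing but~\eqref{eq:Tr}.

Two ingredients have precedents. The link between periodic points of
$T_{r-1}$ and subgroups of $\Z^r$ is observed in the proof of
\cite[Corollary~3.3]{CV}. Repeatedly selecting a largest entry, with
ties broken by position, is the sorting procedure behind MacMahon's
method and Stanley's $P$-partitions; cf.\ \cite[Section~5.1.2]{Knuth} and
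\cite[Section~3.15]{Stanley}. Our contribution is to perform a single
step of this procedure on the orbits themselves, after which no
$q$-series is left to evaluate.

The rest of the note concerns the applications of
Theorem~\ref{thm:main}. The first is a symmetry of the Euler factors
$\dd_{T_\lambda,p}(s)=\sum_{k\geq0}\OO_{T_\lambda}(p^k)p^{-ks}$, viewed
as rational functions in $p$ and $p^{-s}$.

\begin{thm}[{\cite[Theorem~1.3]{CV}}]\label{thm:funeq}
Let $p$ be a prime. If $\lambda=(r,\dots,r)$ has $m$ equal parts, then
$$\dd_{T_\lambda,p}(s)\vert_{p\to p^{-1}}
=(-1)^{rm}p^{m\binom{r+1}{2}-r-rs}\,\dd_{T_\lambda,p}(s).$$
For all other $\lambda$, the left-hand side is not of the form
$\pm p^{d_1-d_2s}\,\dd_{T_\lambda,p}(s)$ with $d_1,d_2\in\Z$.
\end{thm}

Section~\ref{sec:proofs} contains the proofs of both theorems. In
Section~\ref{sec:analytic} we turn to the second application, the
analytic behaviour of $\dd_{T_\lambda}(s)$. We show that
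$\real(s)=N-2$ is a natural boundary whenever $m\geq2$ and
$\lambda\neq(1,1)$. For two unequal parts, \cite[Theorem~4.2]{CV} proves
this subject to the conjecture that
$\sum_j(-1)^j\binom{\lambda_1}{j}\binom{\lambda_2}{j}\neq0$; see
\cite{Habsieger} for partial results on it. Our argument neither uses
nor settles that conjecture.

\subsection{Notation}\label{subsec:notation}
Throughout, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. We set
$\chi(a>b)=1$ if $a>b$ and $\chi(a>b)=0$ otherwise. The descent set of a
word $w=w_1\dots w_N$ is $\Des(w)=\{j\mid w_j>w_{j+1}\}$. Its cardinality
is $\des(w)$, and the sum of its elements is $\maj(w)$. We write
$\FF_T(n)$ for the number of points fixed by $T^n$. For $a,b\in\N_0$,
put $\binom{a}{b}_q=\prod_{j=1}^{b}(1-q^{a+1-j})/(1-q^j)$, which is zero
if $a<b$.

\section{Leaders of closed orbits}\label{sec:rec}

\subsection{Orbits and periodic points}
Let $T_0$ be the identity map of a single point. Then \eqref{eq:Tr} holds
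for $r=0$ as well, and $T_\lambda$ and $S_\lambda$ make sense for every
nonzero $\lambda\in\N_0^m$. We work in this generality, with
$N=\sum_i\lambda_i$ and $I_\lambda=\{i\mid\lambda_i>0\}$. Comparing
coefficients in $\dd_{T_r}(s)=\zeta(s)\,\dd_{T_{r-1}}(s-1)$ gives
\begin{equation}\label{eq:key}
\OO_{T_r}(n)=\sum_{d\mid n}d\,\OO_{T_{r-1}}(d)=\FF_{T_{r-1}}(n)
\qquad(r,n\in\N).
\end{equation}

The least period of a point $\xi=(\xi_1,\dots,\xi_m)$ of $T_\lambda$ is
the least common multiple of the $\ell(\xi_i)$. Hence, as in
\cite[Section~2]{PW09},
$$n\,\OO_{T_\lambda}(n)
=\sum_{\lcm(n_1,\dots,n_m)=n}\ \prod_{i=1}^m n_i\,\OO_{T_{\lambda_i}}(n_i).$$
Each $\OO_{T_r}$ is multiplicative by \eqref{eq:Tr}, and least common
multiples are formed prime by prime. So $\OO_{T_\lambda}$ is
multiplicative, that is,
$\dd_{T_\lambda}(s)=\prod_p\dd_{T_\lambda,p}(s)$.

\subsection{The recursion}
Fix a prime $p$. If $\ell(\xi)=p^k$ with $k\in\N_0$, then
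$\ell(\xi)=\max_{i\in I_\lambda}\ell(\xi_i)$. We call the least
$i\in I_\lambda$ attaining this maximum the \emph{leader} of~$\xi$. It
depends only on the orbit of~$\xi$. For $a\in I_\lambda$, set
$$D_{\lambda,a}(t)=\sum_{k\geq0}
\#\{\text{closed orbits of $T_\lambda$ of length $p^k$ with leader $a$}\}\;t^k.$$

\begin{pro}\label{pro:rec}
Let $N\geq2$ and $a\in I_\lambda$, and let $\mu$ arise from $\lambda$ by
lowering $\lambda_a$ by one. Then
$$D_{\lambda,a}(t)=\sum_{b\in I_\mu}\frac{t^{\chi(a>b)}}{1-t}\,D_{\mu,b}(pt).$$
\end{pro}

\begin{proof}
Let $n=p^k$. A point $\xi$ of $T_\lambda$ has least period $n$ and leader
$a$ precisely if $\ell(\xi_a)=n$ and
\begin{equation}\label{eq:cond}
\ell(\xi_i)\mid n\ \text{ for all }i,\qquad
\ell(\xi_i)\neq n\ \text{ for all }i\in I_\lambda\text{ with }i<a.
\end{equation}
By \eqref{eq:key}, there are $n\,\FF_{T_{\mu_a}}(n)$ choices for
$\xi_a$, whatever the other coordinates are. Dividing by $n$ to pass from
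points to orbits, we see that the coefficient of $t^k$ in
$D_{\lambda,a}(t)$ is the number of \emph{points} of $T_\mu$ which
satisfy~\eqref{eq:cond}.

Such points have $p$-power period. A point of $T_\mu$ with least period
$p^h$ and leader $b$ satisfies \eqref{eq:cond} for every $k>h$ and for no
$k<h$. For $k=h$ it does so exactly when $b\geq a$, because $I_\lambda$
and $I_\mu$ agree below~$a$. The $p^h$ points of its orbit therefore
contribute $(pt)^h\,t^{\chi(a>b)}/(1-t)$ to $D_{\lambda,a}(t)$. Now sum
over the orbits of~$T_\mu$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:funeq}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:main}
We show by induction on $N$ that leaders correspond to first letters:
\begin{equation}\label{eq:refined}
D_{\lambda,a}(t)=
\frac{\sum_{w\in S_\lambda,\ w_1=a}\ \prod_{j\in\Des(w)}p^{j-1}t}
     {\prod_{j=1}^N(1-p^{j-1}t)}.
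\end{equation}
For $N=1$ both sides are $1/(1-t)$, as $T_1$ has one closed orbit of each
length.

Let $N\geq2$, with $\mu$ as in Proposition~\ref{pro:rec}. The words in
\eqref{eq:refined} are the words $aw'$ with $w'\in S_\mu$. If $w'$ begins
with $b$, then the descents of $aw'$ are those of $w'$ increased by one,
together with $1$ if $a>b$. In the formula for $D_{\mu,b}$, substituting
$pt$ for $t$ increases every index $j$ by one, in both numerator and
denominator. The factor $t^{\chi(a>b)}/(1-t)$ supplies the terms with
$j=1$. Thus Proposition~\ref{pro:rec} yields \eqref{eq:refined}.

Summing \eqref{eq:refined} over $a$ and putting $t=p^{-s}$ gives the
Euler factor in Theorem~\ref{thm:main}. This factor has nonnegative
coefficients and is $1+O(p^{N-1-s})$ for real $s>N$. The identity of
formal Dirichlet series therefore also holds analytically for
$\real(s)>N$.\qed

\begin{exm}
Let $\Delta=(1-t)(1-pt)(1-p^2t)$. Two applications of
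Proposition~\ref{pro:rec} give $D_{(2,1),1}(t)=(1+pt)/\Delta$ and
$D_{(2,1),2}(t)=t/\Delta$. The terms $1$, $pt$ and $t$ belong to the
words $112$, $121$ and $211$.
\end{exm}

\subsection{Proof of Theorem~\ref{thm:funeq}}
We first recover the identity from which \cite{CV} starts.

\begin{cor}[MacMahon]\label{cor:macmahon}
As power series in $x$,
$$\sum_{k\geq0}\prod_{i=1}^m\binom{\lambda_i+k}{\lambda_i}_q x^k
=\frac{C_\lambda(x,q)}{\prod_{j=0}^N(1-q^jx)}.$$
\end{cor}

\begin{proof}
By \eqref{eq:key},
$\FF_{T_r}(p^k)=\FF_{T_r}(p^{k-1})+p^k\,\FF_{T_{r-1}}(p^k)$ for
$r,k\geq1$, and $\FF_{T_r}(p^k)=1$ if $rk=0$. This is the $q$-Pascal
recurrence, so $\FF_{T_r}(p^k)=\binom{r+k}{r}_p$. For $q=p$ the left-hand
side is thus
$$\sum_{k\geq0}\FF_{T_\lambda}(p^k)x^k
=\frac1{1-x}\sum_{k\geq0}\OO_{T_\lambda}(p^k)(px)^k,$$
which equals the right-hand side by Theorem~\ref{thm:main}. The
coefficients of $x^k$ on both sides are polynomials in $q$, and they
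agree at all primes.
\end{proof}

We now apply the standard reciprocity argument for rational generating
functions; cf.\ \cite[Section~4.2]{Stanley}. Put
$Z(x,q)=C_\lambda(x,q)/\prod_{j=1}^N(1-q^jx)$. Then
$\dd_{T_\lambda,p}(s)=Z(p^{-1-s},p)$, and inverting $p$ means inverting
both arguments of~$Z$. Write
$$P(y,q)=\prod_{i=1}^m\prod_{j=1}^{\lambda_i}\frac{1-q^jy}{1-q^j}
=\sum_{h=0}^Nc_h(q)y^h.$$
By Corollary~\ref{cor:macmahon},
$$\frac{Z(x,q)}{1-x}=\sum_{k\geq0}P(q^k,q)x^k
=\sum_{h=0}^N\frac{c_h(q)}{1-q^hx}.$$
Invert $x$ and $q$ in the last expression and expand again in powers
of~$x$. With $\kappa=\sum_i\binom{\lambda_i+1}{2}$, this gives
\begin{align*}
Z(x^{-1},q^{-1})&=(1-x)\sum_{k\geq0}P(q^{k+1},q^{-1})x^k\\
&=(-1)^Nq^\kappa(1-x)\sum_{k\geq\lambda_1}
  \prod_{i=1}^m\binom{k}{\lambda_i}_qx^k.
\end{align*}
If all parts equal $r$, this is $(-1)^Nq^\kappa x^rZ(x,q)$ by
Corollary~\ref{cor:macmahon}, as required.

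Conversely, since $Z(0,p)=1$, a functional equation of the stated form
forces the lowest coefficient of $Z(x^{-1},p^{-1})$ to be a power of $p$,
up to sign. This coefficient is
$\pm p^\kappa\prod_i\binom{\lambda_1}{\lambda_i}_p$. Each factor
$\binom{\lambda_1}{\lambda_i}_p$ is a positive integer congruent to $1$
modulo $p$, and it exceeds $1$ unless $\lambda_i=\lambda_1$. Hence all
parts are equal.\qed

\section{Analytic properties and asymptotics}\label{sec:analytic}

Let $\lambda$ be a partition of $N$ with $m$ parts. We follow the method
of Estermann \cite{Estermann} and Dahlquist \cite{Dahlquist}, in place of
the general results of \cite[Chapter~5]{dSW} used in \cite{CV}. The
low-order coefficients needed below were already computed in
\cite[Section~4]{CV}.

Set $z=s-N+2$ and
$$G(u,v)=\sum_{w\in S_\lambda}\ \prod_{j\in\Des(w)}uv^{N-1-j},\qquad
E(z)=\prod_{p\textup{ prime}}G(p^{-z},p^{-1}).$$
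Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:E}
\dd_{T_\lambda}(s)=E(z)\prod_{i=0}^{N-1}\zeta(s-i).
\end{equation}
A word with descent set $\{N-1\}$ is determined by its last letter, which
may be any letter other than~$m$. So, for some $R\in\Z[u,v]$,
\begin{equation}\label{eq:G}
G(u,v)=1+(m-1)u+uvR(u,v).
\end{equation}

\begin{thm}[{\cite[Theorem~4.1]{CV}}]\label{thm:analytic}
The series $\dd_{T_\lambda}(s)$ has abscissa of convergence $N$. It
extends meromorphically to $\real(s)>N-2$, and to $\C$ if $m=1$ or
$\lambda=(1,1)$. Its only pole on the line $\real(s)=N$ is a simple pole
at $s=N$, and $\sum_{\nu\leq n}\OO_{T_\lambda}(\nu)\sim K_\lambda n^N$
for some $K_\lambda>0$.
\end{thm}

\begin{proof}
By \eqref{eq:G}, $E(z)$ converges absolutely for $\real(z)>1$, and
$E(2)>0$. With \eqref{eq:E} this gives the abscissa and the behaviour on
$\real(s)=N$. The asymptotic formula follows from the Wiener--Ikehara
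theorem \cite[Section~8.3]{MV}: a Dirichlet series with nonnegative
coefficients and these properties has partial sums asymptotic to $n^N/N$
times its residue at~$N$. If $m=1$, then $E=1$. If $\lambda=(1,1)$, then
$E(z)=\zeta(z)/\zeta(2z)$.

In general, determine integers $e_1,e_2,\dots$ successively from the
formal identity $1+(m-1)u=\prod_{n\geq1}(1-u^n)^{-e_n}$. For $A\in\N$ and
$\real(z)>1$,
\begin{equation}\label{eq:cont}
E(z)=\prod_{n\leq A}\zeta(nz)^{e_n}\cdot
\prod_{p\textup{ prime}}
\Bigl(G(p^{-z},p^{-1})\prod_{n\leq A}(1-p^{-nz})^{e_n}\Bigr).
\end{equation}
On $\real(z)>1/(A+1)$ the factor at $p$ is holomorphic, and by
\eqref{eq:G} it is $1+O(p^{-(A+1)\real(z)}+p^{-1-\real(z)})$. So the
product over $p$ converges there absolutely and locally uniformly. As $A$
is arbitrary, $E$ is meromorphic on $\real(z)>0$.
\end{proof}

\begin{thm}\label{thm:boundary}
If $m\geq2$ and $\lambda\neq(1,1)$, then the line $\real(s)=N-2$ is a
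natural boundary for $\dd_{T_\lambda}(s)$.
\end{thm}

\begin{proof}
Fix $\tau\in\R$. We show that zeros of $E$ in $\real(z)>0$ accumulate
at~$i\tau$. Since $E\neq0$, this rules out a meromorphic continuation of
$E$ to a neighbourhood of $i\tau$, and the theorem follows
from~\eqref{eq:E}.

We first find zeros of the Euler factors. If $m\geq3$, then
$G(-2/3,0)<0$ by \eqref{eq:G}. If $m=2$, then $G(-1,0)=0$, and the terms
of $G$ linear in $v$ come from the descent sets $\{N-2\}$ and
$\{N-2,N-1\}$. The second set requires three distinct letters. The first
occurs, for the word $1^{\lambda_1-2}2^{\lambda_2}11$. Hence
$G(-1,v)=-cv+O(v^2)$ with $c\geq1$.

As $G(0,v)=1$, the intermediate value theorem shows that, for all large
$p$, the polynomial $G(u,p^{-1})$ has a zero $u=-p^{-\delta_p}$ in
$(-1,0)$. If $m\geq3$, we may take it in $(-2/3,0)$, so that
$1/\delta_p=O(\log p)$. By \eqref{eq:G} these zeros are bounded away from
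$0$, so $0<\delta_p\to0$. Choose odd integers $k_p$ with
$\pi k_p/\log p\to\tau$, and put
$$z_p=\delta_p+\pi ik_p/\log p.$$
Then $G(p^{-z_p},p^{-1})=0$ and $z_p\to i\tau$.

The point $z_p$ is not real, so no $\zeta(nz)$ has a pole there. By
\eqref{eq:cont}, we have $E(z_p)=0$ unless $\zeta(nz_p)=0$ for some $n$
with $e_n\neq0$. In the latter case, call $p$ \emph{bad} and choose such
a zero $\rho_p=nz_p$. Here $n=O(\log p)$. Indeed, if $m=2$, then
$e_n=0$ for $n>2$, because $1+u=(1-u^2)/(1-u)$. If $m\geq3$, then
$n\delta_p=\real(\rho_p)\leq1$.

The imaginary part of $\rho_p$ is a nonzero rational multiple of
$\pi/\log p$, and $\log p/\log p'$ is irrational for primes $p\neq p'$.
The bad primes $p\leq Y$ therefore give distinct zeros of $\zeta$ in the
critical strip, all of height $O(\log Y)$. There are $O(H\log H)$ such
zeros up to height $H$ (\cite[Chapter~14]{MV}), so only
$O(\log Y\log\log Y)$ primes $p\leq Y$ are bad. By Chebyshev's bound
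there are $\gg Y/\log Y$ primes up to~$Y$. Hence $E(z_p)=0$ for
infinitely many~$p$.
\end{proof}

\end{document}
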